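\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\f}{\infty}
\newcommand{\si}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\lge}{\succcurlyeq}

\title{Entropy plateaus without symmetry, and the growth of entropy between them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h(a,b)$ be the entropy of the set of sequences in $\{0,1,\dots,M\}^\N$ all of whose shifts lie lexicographically between $a$ and $b$. The symmetric case governs unique expansions in non-integer bases, and its plateaus were found by Alcaraz Barrera, Baker and Kong and by Allaart. We describe every positive level set of $h$, for all pairs $(a,b)$ and all $M$, as a disjoint union of explicit boxes. We then compute the local H\"older exponent of $h$ wherever $h$ is not locally constant. It equals $h(a,b)$, except on an explicit countable set, where it is half as large. This set consists exactly of the pairs of positive entropy with more than one measure of maximal entropy. For unique expansions the exponent equals the dimension of the univoque set, with exactly one exceptional base when $M\ge3$ is odd and none otherwise. We also obtain the plateaus and exponents for the $\beta$-transformation with a hole at $0$, in every base.

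\bigskip
{\it AMS 2010 subject classification}: 11A63 (primary), 37B10, 37B40, 37E05 (secondary)

\bigskip
{\it Key words and phrases}: Univoque set, lexicographic subshift, entropy plateau, H\"older exponent, measure of maximal entropy.
\end{abstract}

\section{Introduction}

Fix an integer $M\ge1$ and put $\Omega:=\{0,1,\dots,M\}^\N$. A sequence $x\in\Omega$ is an expansion in base $q\in(1,M+1]$ of the number
\[
\pi_q(x):=\sum_{i=1}^\f x_iq^{-i}.
\]
The set $\cU_q$ of numbers with exactly one such expansion has been studied intensively since the work of Erd\H os, Jo\'o and Komornik \cite{EJK}. Its size is governed by a subshift defined by lexicographic inequalities, so we begin with some notation.

It will be convenient to allow digits outside $\{0,\dots,M\}$: a \emph{sequence} is any bounded sequence of integers. We write $\si$ for the left shift, $\prec$ for the lexicographic order, and $[a,b]$ for a lexicographic interval. The words $w^+$ and $w^-$ arise from a word $w$ by raising and lowering its last digit by one. The \emph{reflection} of $x$ is $\overline x:=(M-x_i)$. A word is \emph{Lyndon} if it is strictly smaller than its other cyclic permutations; single digits count as Lyndon. Let
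\[
\Sigma_{a,b}:=\{x: a\lle\si^kx\lle b\ \ \forall k\ge0\},\qquad h(a,b):=\lim_{k\to\f}\frac{\log\#B_k(\Sigma_{a,b})}{k},
\]
where $B_k$ denotes the set of prefixes of length $k$, and $h(a,b):=0$ if $\Sigma_{a,b}$ is empty.

Let $\alpha(q)$ be the quasi-greedy expansion of $1$ in base $q$. The map $\alpha$ is an increasing bijection from $(1,M+1]$ onto the set of $x\in\Omega$ that do not end in $0^\f$ and satisfy $\si^kx\lle x$ for all $k$ (see \cite{Pa60,A}). By \cite{KKL,AK19},
\[
\dim_H\cU_q=\frac{H(q)}{\log q},\qquad\text{where}\quad H(q):=h\big(\overline{\alpha(q)},\alpha(q)\big),
\]
and $H$ is a devil's staircase, positive exactly to the right of the Komornik--Loreti constant $q_{KL}$. Its \emph{plateaus}, the maximal intervals on which it is constant and positive, were determined by Alcaraz Barrera, Baker and Kong \cite{ABK}. Allaart \cite{A} gave an algebraic description and a shorter proof. The plateaus are the maximal ones among the intervals $[p_L,p_R]\subset(q_{KL},M+1]$ with
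\begin{equation}\label{eq:fund}
\alpha(p_L)=w^\f,\qquad \alpha(p_R)=w^+\overline w^{\,\f},
\end{equation}
where $w$ is a fundamental word in the sense of \cite{A}.

We strengthen this theorem in two ways. We remove the symmetry $a=\overline b$, and we find the exact rate at which the entropy changes outside the plateaus.

\begin{definition}
A pair $(a,b)$ is \emph{admissible} if $a,b\in\Sigma_{a,b}$. For such a pair, put $\hat a:=U^-b$ if $a=U^\f$ with $|U|$ minimal, and $\hat a:=a$ if $a$ is not periodic. Likewise, put $\hat b:=V^+a$ if $b=V^\f$ with $|V|$ minimal, and $\hat b:=b$ otherwise. The \emph{box} of $(a,b)$ is
\[
\B(a,b):=[\hat a,a]\times[b,\hat b].
\]
\end{definition}

For $\beta>1$ and $t\in\R$, let $u=u_{\beta,t}$ and $v=v_{\beta,t}$ be the unique sequences with
\begin{align*}
\pi_\beta(u)&=t, & \pi_\beta(\si^ku)&\in[t,t+1)\quad\forall k\ge0,\\
\pi_\beta(v)&=t+1, & \pi_\beta(\si^kv)&\in(t,t+1]\quad\forall k\ge0.
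\end{align*}
These are the kneading sequences of a linear mod one map of slope $\beta$. They form an admissible pair, and we write $\B_{\beta,t}:=\B(u,v)$.

\begin{theorem}\label{thm:plateaus}
Let $a,b$ be arbitrary sequences and let $\beta>1$.
\begin{enumerate}[(i)]
\item $h(a,b)=\log\beta$ if and only if $(a,b)\in\B_{\beta,t}$ for some $t$. This $t$ is unique.
\item Suppose $a'\lle a$, $b\lle b'$ and $h(a,b)>0$. Then $h(a',b')=h(a,b)$ if and only if both pairs lie in the same box $\B_{\beta,t}$.
\item The boxes $\B_{\beta,t}$ are exactly the maximal members of the family of all boxes of admissible pairs of positive entropy.
\end{enumerate}
\end{theorem}

Thus the plateaus along any monotone family of pairs are its intersections with the maximal boxes. On the diagonal $a=\overline b$ the boxes cut out the intervals \eqref{eq:fund}, and we recover the theorem of \cite{ABK,A}.

\begin{definition}
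The box $\B_{\beta,t}$ is \emph{critical} if $u$ and $v$ are periodic and their minimal periods $m$ and $n$ satisfy $\beta^{-m}+\beta^{-n}=1$. The pair $(\hat u,\hat v)$ is then called a \emph{critical corner}. For a pair $P$, put $\kappa(P):=2$ if $P$ is a critical corner, and $\kappa(P):=1$ otherwise.
\end{definition}

Give $\Omega^2$ the metric $\rho(P,P'):=e^{-N}$, where $N$ is the number of initial places in which both coordinates agree. The \emph{local H\"older exponent} of a function at a point is the supremum of all $\theta\ge0$ such that the function is $\theta$-H\"older on some neighborhood of the point.

\begin{theorem}\label{thm:holder}
Let $P_0\in\Omega^2$ and $\kappa:=\kappa(P_0)$. If $h(P_0)>0$, there is a constant $C$ such that
\begin{equation}\label{eq:holder}
|h(P)-h(P')|\le C\rho(P,P')^{\max\{h(P),h(P')\}/\kappa}
\end{equation}
for all $P,P'$ near $P_0$. If $h$ is not locally constant at $P_0$, then its local H\"older exponent at $P_0$ is exactly $h(P_0)/\kappa$.
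\end{theorem}

The exceptional points can be listed, and they have an ergodic meaning.

\begin{theorem}\label{thm:critical}
\begin{enumerate}[(i)]
\item Let $U$ be a Lyndon word whose largest cyclic permutation $L$ satisfies $h(U^\f,L^\f)=0$. Let $R$ be a word, possibly empty, with $U^\f=RL^\f$. Then
\[
\big(U^-(L^+R)^\f,\ (L^+R)^+U^\f\big)
\]
is a critical corner. Up to the symmetry $(a,b)\mapsto(\overline b,\overline a)$, every critical corner is of this form.
\item Suppose $h(a,b)>0$. Then $\Sigma_{a,b}$ has exactly $\kappa(a,b)$ ergodic measures of maximal entropy.
\end{enumerate}
\end{theorem}

For instance, $U=01$ and $R=0$ give the critical corner
\begin{equation}\label{eq:example}
\big(00(110)^\f,\ 111(01)^\f\big).
\end{equation}
For unique expansions we obtain the following.

\begin{theorem}\label{thm:univoque}
Suppose $H$ is not locally constant at $q$. Then its local H\"older exponent at $q$ equals $\dim_H\cU_q$, unless
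\[
M=2k+1\ge3\qquad\text{and}\qquad q=q_*:=\tfrac12\big(k+3+\sqrt{k^2+6k+1}\big).
\]
In that case the exponent is $\frac12\dim_H\cU_{q_*}$. Apart from this same exception, $\Sigma_{\overline{\alpha(q)},\alpha(q)}$ has a unique measure of maximal entropy for every $q>q_{KL}$.
\end{theorem}

Our second application concerns the map $x\mapsto qx\bmod1$ with a hole $[0,\tau)$. Take $M=\lceil q\rceil-1$ and $b=\alpha(q)$, and let $\g(\tau)$ be the greedy expansion of $\tau\in[0,1)$. By \cite{KKLL,AK23}, the set of points that never enter the hole has Hausdorff dimension
\[
\eta_q(\tau)=h(\g(\tau),b)/\log q.
\]
Let $w\ne0$ be a Lyndon word such that $w^\f$ is a greedy expansion. If $\si^kb\succ w^\f$ for all $k$, put $b_w:=b$. Otherwise put $b_w:=(b_1\dots b_k^-)^\f$, where $k$ is least with $\si^kb\lle w^\f$. The sets
\[
I_w:=\{\tau: w^-b_w\lle\g(\tau)\lle w^\f\}
\]
are the extended Lyndon intervals of Allaart and Kong \cite{AK23}.

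\begin{theorem}\label{thm:hole}
Let $q>1$ be arbitrary.
\begin{enumerate}[(i)]
\item The plateaus of $\eta_q$ are the maximal ones among the intervals $I_w$ with $h(w^\f,b)>0$.
\item If $\eta_q$ is not locally constant at $\tau$, its local H\"older exponent at $\tau$ is $\eta_q(\tau)/\kappa(\g(\tau),b)$. The value $\kappa=2$ occurs for only countably many $q$, and for at most one $\tau$ for each of them.
\end{enumerate}
\end{theorem}

Several earlier results are close to these. The idea of computing $h(a,b)$ by matching an admissible pair with a linear mod one map is that of Faller and Pfister \cite{FP}. Theorem \ref{thm:plateaus} builds on it, and adds the exact shape of the level sets for all pairs. For two symbols, continuity of $h$ is due to Labarca and Moreira \cite{LM}, and formulas for $h$ in terms of kneading determinants appear in \cite{GH,BSV,LSZ}. Also for two symbols, constancy of $h$ on boxes is proved in \cite{BSV,LSZ}, and Sun and Li \cite{SL} describe plateaus by renormalization when one endpoint moves. Theorem \ref{thm:hole}(i) was proved in \cite{AK23} under the assumption that $\alpha(q)$ is eventually periodic. Sufficient conditions for a unique measure of maximal entropy were given in \cite{AB14,AB15}.

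Carminati and Tiozzo \cite{CT} proved Theorem \ref{thm:hole}(ii) for integer $q$, where there are no exceptions. Tiozzo \cite{T} proved the analogous result for real unimodal maps, which are closely tied to the symmetric case with $M=1$; see \cite{Ke} for core entropy. For general interval maps with holes, Bandtlow and Rugh \cite{BR} obtained a lower bound for the exponent that involves the order of a pole of a resolvent. They gave an example of a double pole, and numerical evidence that it lowers the exponent. Our results prove this effect for lexicographic subshifts and locate all its occurrences. The preprint \cite{KLX} states the lower bound $\eta_q(\tau)$ for the exponent when $1<q<2$, under a hypothesis relating $\tau$ to the tails of $\alpha(q)$. The pair \eqref{eq:example} shows that admissibility alone does not imply this bound.

In Section \ref{sec:boxes} we show that the entropy is constant on $\B_{\beta,t}$. Section \ref{sec:level} introduces our main tool, a function $D_\ga(a,b)$ that has the sign of $\log\ga-h(a,b)$, and proves Theorem \ref{thm:plateaus}. In Section \ref{sec:growth} we find the order to which this function vanishes, which gives Theorem \ref{thm:holder}. Section \ref{sec:critical} treats the critical corners, and Section \ref{sec:applications} contains the two applications. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

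\section{Boxes and linear mod one maps}\label{sec:boxes}

In this section $\beta>1$ and $t\in\R$ are fixed, and $\pi:=\pi_\beta$. We call the numbers $\pi(\si^kx)$, $k\ge0$, the \emph{values} of $x$, and we say that $x$ lies \emph{over} $\pi(x)$. Let $X=X_{\beta,t}$ be the set of sequences with all values in $[t,t+1]$. Its digits are uniformly bounded, so $X$ is a subshift. If $x$ and $y$ agree in the first $k-1$ places, then
\begin{equation}\label{eq:diff}
\pi(y)-\pi(x)=\beta^{-k}\big(y_k-x_k+\pi(\si^ky)-\pi(\si^kx)\big).
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}[(i)]
\item The map $\pi$ is nondecreasing on $X$.
\item Among the sequences of $X$ over $t$, the least is $\hat u$ and the greatest is $u$. Over $t+1$, the least is $v$ and the greatest is $\hat v$. All values of $\hat u$ after the first lie in $(t,t+1]$, and all values of $\hat v$ after the first lie in $[t,t+1)$.
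\item $u\lle\si^ku\prec v$ and $u\prec\si^kv\lle v$ for all $k\ge0$.
\item $X=\Sigma_{\hat u,\hat v}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) follows from \eqref{eq:diff}.

Given $z\in[t,t+1]$, the integer $d$ with $\beta z-d\in[t,t+1]$ is unique unless $\beta z-d$ is an endpoint. In that case there are two choices, the smaller leading to $t+1$ and the larger to $t$. So the greatest sequence over $t$ is $u$, and the least is the one whose later values lie in $(t,t+1]$. The latter follows $u$ until $u$ first returns to $t$, which happens at time $m$ exactly when $u$ has minimal period $m$. It then takes the smaller digit and continues with $v$. Hence it is $\hat u$. The same argument applies over $t+1$. This proves (ii), and (iii) follows from (i) and (ii).

By (i) and (ii), $\hat u=\min X$ and $\hat v=\max X$, so $X\subset\Sigma_{\hat u,\hat v}$. Conversely, let $x\in\Sigma_{\hat u,\hat v}$, and let $\ep$ be the supremum of the distances from the values of $x$ to $[t,t+1]$. Comparing a shift of $x$ with $\hat u$ and with $\hat v$ by \eqref{eq:diff} gives $\ep\le\ep/\beta$. Hence $\ep=0$.
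\end{proof}

Let $Z$ be the set of sequences in $X$ over $t$ or $t+1$. The proof above also describes $Z$. If $u$ is not periodic, it is the only sequence over $t$. If $u=U^\f$ has minimal period $m$, then each $x\in X$ over $t$ has the same first $m$ values as $u$, and
\begin{equation}\label{eq:graph}
x=Ux'\ \text{ with $x'$ over $t$},\qquad\text{or}\qquad x=U^-x'\ \text{ with $x'$ over $t+1$}.
\end{equation}
Likewise, if $v=V^\f$ has minimal period $n$, each $y\in X$ over $t+1$ is $Vy'$ with $y'$ over $t+1$, or $V^+y'$ with $y'$ over $t$. When both are periodic, these rules define a graph with two vertices and four edges, an asymmetric version of the automaton in \cite{A}. The labels of its paths and their shifts form an irreducible sofic shift $Y\subset X$, which contains $\hat u$ and $\hat v$. Its entropy is $\log\lambda$, where $\lambda^{-m}+\lambda^{-n}=1$.

Define $T:[t,t+1)\to[t,t+1)$ by $Tz:=\beta z-d$ with the appropriate integer digit $d$. The next lemma says that $\lambda\le\beta$.

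\begin{lemma}\label{lem:horseshoe}
If $u$ and $v$ have minimal periods $m$ and $n$, then $\beta^{-m}+\beta^{-n}\le1$.
\end{lemma}

\begin{proof}
Let $\cO_u$ and $\cO_v$ be the finite sets of values of $u$ and $v$, and let $\cO:=\cO_u\cup\cO_v$. Choose $z_0\in\cO_u$ and $z_1\in\cO_v$ with $z_0<z_1$ and $z_1-z_0$ minimal. Then $I:=(z_0,z_1)$ does not meet $\cO$. Let $U'$ and $V'$ be the cyclic permutations of $U$ and $V$ with $\pi(U'^\f)=z_0$ and $\pi(V'^\f)=z_1$.

Put $f_d(z):=(z+d)/\beta$ and $f_{w_1\dots w_k}:=f_{w_1}\circ\dots\circ f_{w_k}$. If an open interval $J\subset(t,t+1)$ misses $\cO$, then so does $f_d(J)$. Indeed, if $z\in\cO$ and $\beta z-d\in(t,t+1)$, then $\beta z-d$ is the next value along the orbit of $z$, so it lies in $\cO$. Since $t,t+1\in\cO$, it follows that $f_d(J)\subset(t,t+1)$ whenever $f_d(J)$ meets $(t,t+1)$.

Now pull $I$ back along $U'$, one digit at a time. Each interval obtained has its left endpoint in $\cO_u\subset[t,t+1)$, so each lies in $(t,t+1)$. The same holds along $V'$, using right endpoints. Also $f_{U'}$ and $f_{V'}$ map $I$ into itself, since they fix $z_0$ and $z_1$ respectively.

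Consequently, if $W$ is a concatenation of copies of $U'$ and $V'$, then $f_W(I)$ is a subinterval of $I$ on which the digits of $T$ begin with $W$. Distinct words $W$ of equal length therefore give disjoint intervals. As $z_0\ne z_1$, the words $U'$ and $V'$ do not commute, so they generate a free monoid. Comparing lengths gives $\binom{i+j}{i}\beta^{-mi-nj}\le1$ for all $i,j\ge0$. Summing over $i+j=k$ gives $(\beta^{-m}+\beta^{-n})^k\le k+1$. Now let $k\to\f$.
\end{proof}

Let $X^\circ$ be the closure of the set of digit sequences of $T$. By Lemma \ref{lem:basic}, $X^\circ\subset\Sigma_{u,v}$. Up to a translation, $T$ is a map $z\mapsto\beta z+\alpha\bmod1$. Hence $X^\circ$ has entropy $\log\beta$, and by Hofbauer's theorem \cite{Ho} it has a unique measure of maximal entropy.

\begin{proposition}\label{prop:constant}
We have $h=\log\beta$ on $\B_{\beta,t}$. Every ergodic measure on $X$ of positive entropy is carried by $X^\circ$, or, if $u$ and $v$ are both periodic, possibly by $Y$.
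\end{proposition}

\begin{proof}
Let $\mu$ be such a measure. If $\mu(Z)=0$, then almost every sequence has all its values in $(t,t+1)$, and so lies in $X^\circ$. Otherwise almost every sequence visits $Z$ infinitely often. Since $\mu$ is not carried by a periodic orbit, $u$ and $v$ must both be periodic, and $\mu(Y)=1$.

By Lemma \ref{lem:horseshoe} and the variational principle, $X$ has entropy $\log\beta$. Finally, $X^\circ\subset\Sigma_{a,b}\subset X$ for all $(a,b)\in\B_{\beta,t}$.
\end{proof}

\section{The level sets of the entropy}\label{sec:level}

For a sequence $a$ and $\beta>1$, put
\[
p_k:=\pi_\beta\big((a_1\dots a_k)^\f\big),\qquad p_k^+:=\pi_\beta\big((a_1\dots a_k^+)^\f\big)=p_k+\frac1{\beta^k-1},
\]
and define
\[
s_\beta(a):=\sup_{k\ge1}\,\min\{p_k,p_1^+,\dots,p_{k-1}^+\}.
\]

\begin{lemma}\label{lem:s}
\begin{enumerate}[(i)]
\item $u_{\beta,t}\prec a$ if and only if $t<s_\beta(a)$, and $\hat u_{\beta,t}\succ a$ if and only if $t>s_\beta(a)$. In particular, $s_\beta$ is nondecreasing, and $a\in[\hat u_{\beta,t},u_{\beta,t}]$ exactly when $t=s_\beta(a)$.
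\item If $a$ and $a'$ agree in the first $N\ge1$ places, then $|s_\beta(a)-s_\beta(a')|\le1/(\beta^N-1)$.
\item The map $\beta\mapsto s_\beta(a)$ is locally Lipschitz, uniformly over sequences with a given bound on their digits.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z_0:=t$ and $z_k:=\beta z_{k-1}-a_k$. Then
\[
z_k-t=(\beta^k-1)(t-p_k),\qquad z_k-(t+1)=(\beta^k-1)(t-p_k^+).
\]
We have $u_{\beta,t}\prec a$ exactly when $(z_k)$ leaves $[t,t+1)$ and first does so downward. Equivalently, for some $k$ we have $z_k<t$ and $z_j<t+1$ for all $j<k$. This says $t<s:=s_\beta(a)$.

Similarly, $\hat u_{\beta,t}\succ a$ exactly when $(z_k)_{k\ge1}$ leaves $(t,t+1]$ and first does so upward. This says
\[
t>s':=\inf_{k\ge1}\max\{p_k^+,p_1,\dots,p_{k-1}\}.
\]
Since $\hat u_{\beta,t}\lle u_{\beta,t}$, we have $s\le s'$. For $t\in[s,s']$ we have $a\in[\hat u_{\beta,t},u_{\beta,t}]$, so $u_{\beta,t}$ is periodic or equal to $a$. As $t=\pi_\beta(u_{\beta,t})$, this leaves only countably many $t$. Hence $s=s'$, proving (i).

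If $t$ lies strictly between $s_\beta(a)$ and $s_\beta(a')$, then $u_{\beta,t}$ lies between $a$ and $a'$. It therefore begins with $a_1\dots a_N$, which forces $t\in[p_N,p_N^+)$. This gives (ii). Statement (iii) holds because the $p_k$ and $p_k^+$ are uniformly locally Lipschitz in $\beta$.
\end{proof}

Reflection carries $X_{\beta,t}$ to $X_{\beta,\bar t}$, where $\bar t:=M/(\beta-1)-1-t$, and it exchanges the roles of $u$ and $v$. So the function
\[
r_\beta(b):=\frac M{\beta-1}-1-s_\beta(\overline b)
\]
has the corresponding properties. In particular, $\hat v_{\beta,t}\prec b$ if and only if $t<r_\beta(b)$, and $v_{\beta,t}\succ b$ if and only if $t>r_\beta(b)$. Define
\[
D_\ga(a,b):=s_\ga(a)-r_\ga(b),\qquad\ga>1.
\]

\begin{proposition}\label{prop:sign}
The numbers $D_\ga(a,b)$ and $\log\ga-h(a,b)$ have the same sign, and one vanishes only if the other does.
\end{proposition}

\begin{proof}
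Write $s=s_\ga(a)$ and $r=r_\ga(b)$. If $s\le r$, take $t\in[s,r]$. Then $a\lle u_{\ga,t}$ and $v_{\ga,t}\lle b$, so $h(a,b)\ge\log\ga$ by Proposition \ref{prop:constant}. If $r\le s$, take $t\in[r,s]$. Then $\hat u_{\ga,t}\lle a$ and $b\lle\hat v_{\ga,t}$, so $\Sigma_{a,b}\subset X_{\ga,t}$ and $h(a,b)\le\log\ga$. A strict inequality between $r$ and $s$ persists for nearby $\ga$, so it gives a strict inequality for the entropy.
\end{proof}

Since $D$ is jointly continuous, it follows that $h$ is continuous on $\Omega^2$. For sequences $x$ and $y$, put
\[
\Delta_{x,y}(\ga):=1+\pi_\ga(x)-\pi_\ga(y).
\]
This is the kneading determinant, up to normalization.

\begin{lemma}\label{lem:admissible}
Let $(a,b)$ be admissible, and let $\ga>1$ satisfy $\log\ga\ge h(a,b)$. Then
\[
s_\ga(a)=\pi_\ga(a),\qquad r_\ga(b)=\pi_\ga(b)-1,\qquad D_\ga(a,b)=\Delta_{a,b}(\ga).
\]
Hence $e^{h(a,b)}$ is the largest zero of $\Delta_{a,b}$ in $(1,\f)$ if $h(a,b)>0$, and $\Delta_{a,b}>0$ on $(1,\f)$ if $h(a,b)=0$.
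\end{lemma}

\begin{proof}
Here $r\le s$, so $a,b\in\Sigma_{a,b}\subset X_{\ga,t}$ for all $t\in[r,s]$, as in the last proof. Taking $t=s$, we have $a\lle u_{\ga,s}$, so $\pi_\ga(a)=s$ by Lemma \ref{lem:basic}(i). Taking $t=r$ gives $\pi_\ga(b)=r+1$. The last sentence now follows from Proposition \ref{prop:sign}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plateaus}]
By Proposition \ref{prop:sign}, $h(a,b)=\log\beta$ if and only if $s_\beta(a)=r_\beta(b)$. By Lemma \ref{lem:s}, $(a,b)\in\B_{\beta,t}$ if and only if both numbers equal $t$. This proves (i).

For (ii), suppose $(a,b)\in\B_{\beta,t}$ and $(a',b')\in\B_{\beta,t'}$. Then $a'\lle a$ gives $t'\le t$, while $b\lle b'$ gives $t\le t'$. The converse is Proposition \ref{prop:constant}.

For (iii), let $(a,b)\in\B_{\beta,t}$ be admissible. By Lemma \ref{lem:admissible}, $a$ and $b$ are elements of $X_{\beta,t}$ over $t$ and $t+1$. If $a=U^\f$, then $U^-b$ has the same first $|U|$ values as $a$. So in all cases $\hat a\in X_{\beta,t}$, whence $\hat a\lge\hat u$. Likewise $\hat b\lle\hat v$. Thus $\B(a,b)\subset\B_{\beta,t}$. Since the boxes $\B_{\beta,t}$ are pairwise disjoint and belong to the family, they are its maximal members.
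\end{proof}

\section{Growth of the entropy away from a box}\label{sec:growth}

We now determine how fast $D_\ga$ moves away from zero as $\ga$ increases.

\begin{lemma}\label{lem:derivative}
Let $x,y\in X_{\beta,t}$ lie over $t$ and $t+1$ respectively. Then $\Delta_{x,y}'(\beta)>0$, unless $\B_{\beta,t}$ is critical and $(x,y)=(\hat u,\hat v)$. In that case $\Delta_{x,y}'(\beta)=0<\Delta_{x,y}''(\beta)$.
\end{lemma}

\begin{proof}
Put $S(x):=\sum_{j\ge0}\beta^{-j}\pi(\si^jx)=\sum_{k\ge1}kx_k\beta^{-k}$. Then $\beta\Delta'_{x,y}(\beta)=S(y)-S(x)$.

We first show that $F:=S(v)-S(u)$ is positive. This is the positivity of Parry's invariant density \cite{Pa64}, due to Halfin \cite{Ha}; we include a proof. Let $\chi_z$ be the indicator function of $[t,z)$, and on $[t,t+1)$ put
\[
\phi_j:=\chi_{\pi(\si^jv)}-\chi_{\pi(\si^ju)},\qquad\phi:=\sum_{j\ge0}\beta^{-j}\phi_j.
\]
Then $\int\phi=F$, the function $\phi$ is right continuous, and $\phi(t)\ge1$. Let $\mathcal Pg(z):=\beta^{-1}\sum_{Tz'=z}g(z')$. Counting preimages gives
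\[
\beta\mathcal P\phi_j=\phi_{j+1}+v_{j+1}-u_{j+1}.
\]
As $\phi_0=1=\pi(v)-\pi(u)$, it follows that $\mathcal P\phi=\phi$. The operator $\mathcal P$ is positive and preserves integrals, so it also fixes the negative part of $\phi$, almost everywhere.

Suppose $\phi$ takes a negative value. Then it is negative on an interval, and hence almost everywhere on all forward images of that interval. Because $T$ expands, one of these images has a discontinuity of $T$ in its interior, and the next one contains an interval $(t,t+\ep)$. This contradicts $\phi(t)\ge1$. So $\phi\ge0$ and $F>0$.

Next, let $\xi:=\beta^{-m}$ if $u$ has minimal period $m$, and $\xi:=0$ if $u$ is not periodic. Define $\zeta$ from $v$ in the same way. On $Z$, consider the bounded function $\psi:=(S-S(u))/F$. If $\xi=0$, then $\psi=0$ over $t$, and if $\zeta=0$, then $\psi=1$ over $t+1$. Otherwise, in the notation of \eqref{eq:graph},
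\[
\psi(x)=\xi\psi(x')\quad\text{over }t,\qquad 1-\psi(y)=\zeta\big(1-\psi(y')\big)\quad\text{over }t+1.
\]
These relations are contractions that preserve $[0,1]$, so $0\le\psi\le1$ on $Z$. Iterating them shows that $\psi=0$ only at $u$, and $\psi=1$ only at $v$. By Lemma \ref{lem:horseshoe},
\[
\beta\Delta'_{x,y}(\beta)=F\cdot\big(\psi(y)-\psi(x)\big)\ge F\cdot(1-\xi-\zeta)\ge0.
\]
The left side can vanish only if $\xi+\zeta=1$, $x'=v$ and $y'=u$. This is the exceptional case.

Finally, when $u$ and $v$ are periodic, \eqref{eq:diff} gives
\[
\pi_\ga(\hat u)=\pi_\ga(u)-\ga^{-m}\Delta_{u,v}(\ga),\qquad\pi_\ga(\hat v)=\pi_\ga(v)+\ga^{-n}\Delta_{u,v}(\ga).
\]
Hence $\Delta_{\hat u,\hat v}(\ga)=(1-\ga^{-m}-\ga^{-n})\Delta_{u,v}(\ga)$. For a critical box, both factors vanish at $\beta$ with positive derivative.
\end{proof}

\begin{proposition}\label{prop:growth}
Let $P_0\in\Omega^2$ with $h(P_0)=\log\beta_0>0$. There is $c>0$ such that, for all $P\in\Omega^2$ near $P_0$,
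\[
D_\ga(P)\ge c\big(\ga-e^{h(P)}\big)^{\kappa(P_0)}\qquad\text{whenever}\quad e^{h(P)}\le\ga\le\beta_0+c.
\]
\end{proposition}

\begin{proof}
Let $P_0\in\B_{\beta_0,t_0}$.

\medskip
\emph{Case 1: $\kappa(P_0)=1$.} For $P=(a,b)$ and $\ga>1$, put
\[
x(P,\ga):=u_{\ga,s_\ga(a)},\qquad y(P,\ga):=v_{\ga,r_\ga(b)}.
\]
For this pair $(x,y)$ we have $D_\ga(P)=\Delta_{x,y}(\ga)$. By Lemma \ref{lem:s}(i), either $x=a$, or $x$ has some minimal period $k$ and agrees with $a$ in the first $k-1$ places. The same holds for $y$ and $b$.

We claim that $\Delta'_{x,y}(\ga)\ge c$ for $(P,\ga)$ near $(P_0,\beta_0)$. If not, there are $(P_i,\ga_i)\to(P_0,\beta_0)$ whose pairs $(x,y)$ converge to a pair $(x^*,y^*)$ with $\Delta'_{x^*,y^*}(\beta_0)\le0$. By continuity of $s$ and $r$, the sequences $x^*$ and $y^*$ belong to $X_{\beta_0,t_0}$ and lie over $t_0$ and $t_0+1$. By Lemma \ref{lem:derivative}, $(x^*,y^*)$ is a critical corner. Neither $x^*$ nor $y^*$ is periodic, by Lemma \ref{lem:basic}(ii). So the minimal periods of $x(P_i,\ga_i)$ and $y(P_i,\ga_i)$ tend to infinity, where a nonperiodic sequence counts as having infinite period. It follows that $P_i\to(x^*,y^*)$. Thus $P_0$ is a critical corner, a contradiction.

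Now fix $P$ near $P_0$. The function $\ga\mapsto D_\ga(P)$ is Lipschitz, and the pair $(x(P,\ga),y(P,\ga))$ takes only countably many values. Consider the set of $\ga$ at which it takes one given value $(x,y)$. At each non-isolated point of this set where $D_\ga(P)$ is differentiable, the derivative is $\Delta'_{x,y}(\ga)$. So the derivative is at least $c$ almost everywhere near $\beta_0$. Integrating from $e^{h(P)}$, where $D$ vanishes, gives the result.

\medskip
\emph{Case 2: $\kappa(P_0)=2$.} Let $P\in\B_{\beta,t}$, and put $\Delta:=\Delta_{\hat u,\hat v}$ for this box. The pair $(\hat u,\hat v)$ is admissible, so for $\ga\ge\beta$ Lemma \ref{lem:admissible} gives
\[
D_\ga(P)\ge D_\ga(\hat u,\hat v)=\Delta(\ga).
\]
As $P\to P_0$ we have $(\beta,t)\to(\beta_0,t_0)$. Every limit point of $(\hat u,\hat v)$ is then a pair in $X_{\beta_0,t_0}$ over $t_0$ and $t_0+1$. By Lemma \ref{lem:derivative} and compactness,
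\[
\Delta(\beta)=0,\qquad\Delta'(\beta)\ge0,\qquad\max\{\Delta'(\beta),\Delta''(\beta)\}\ge c
\]
for $P$ near $P_0$. The second and third derivatives of $\Delta$ are uniformly bounded near $\beta_0$. Taylor's formula therefore gives $\Delta(\ga)\ge c(\ga-\beta)^2$ for $0\le\ga-\beta\le c$.
\end{proof}

At a critical corner the exponent $2$ cannot be lowered.

\begin{lemma}\label{lem:sharp}
Let $(\hat u,\hat v)$ be the critical corner of $\B_{\beta,t}$. For $\ga>\beta$ close to $\beta$, put $s:=s_\ga(\hat u)$ and $r:=r_\ga(\hat v)$. There are integers $N=N(\ga)$, tending to infinity as $\ga\searrow\beta$, such that
\[
\ga-\beta\ge c\,\ga^{-N/2}
\]
and, for every $t'\in[r,s]$, the pair $(u_{\ga,t'},v_{\ga,t'})$ agrees with $(\hat u,\hat v)$ in the first $N$ places.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:admissible} and \ref{lem:derivative}, $s=\pi_\ga(\hat u)$, $r=\pi_\ga(\hat v)-1$ and $0<s-r\le C(\ga-\beta)^2$. There are only finitely many sequences $\si^k\hat v$ with $k\ge1$, and each satisfies $\pi_\beta(\si^k\hat v)<t+1$. Also $\hat v\in X_{\ga,s}$. So there is $\delta>0$ such that, for $\ga$ close to $\beta$,
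\[
s\le\pi_\ga(\si^k\hat v)\le r+1-\delta\qquad\forall k\ge1.
\]
Let $z_0:=t'+1$ and $z_k:=\ga z_{k-1}-\hat v_k$. Then $z_k=\pi_\ga(\si^k\hat v)+\ga^k(t'-r)$. This number exceeds $t'$, and it is at most $t'+1$ as long as $\ga^k(s-r)\le\delta$.

Let $N$ be the largest integer with $\ga^N(s-r)\le\delta$. Then $v_{\ga,t'}$ agrees with $\hat v$ in the first $N$ places. By reflection, the same holds for $u_{\ga,t'}$ and $\hat u$ if $\delta$ is small enough. Finally, $\ga^{-N}\le\ga(s-r)/\delta\le C(\ga-\beta)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Suppose $h(P_0)>0$. Let $P$ and $P'$ be near $P_0$, with $\rho(P,P')=e^{-N}$ and $h(P)=\log\beta\le\log\ga=h(P')$. Since $D_\ga(P')=0$, Proposition \ref{prop:growth} and Lemma \ref{lem:s}(ii) give
\[
c(\ga-\beta)^\kappa\le D_\ga(P)-D_\ga(P')\le\frac2{\ga^N-1}.
\]
This proves \eqref{eq:holder}. By continuity of $h$, the local exponent is at least $h(P_0)/\kappa$.

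Now allow $h(P_0)\ge0$, and suppose $h$ is $\theta$-H\"older and not constant on a product of two cylinders containing $P_0$. Then $h$ is nonconstant in one of the two coordinates. By symmetry we may assume that $h(a,b_1)<h(a,b_2)$ for two pairs in this product.

For $\log\ga$ strictly between these two numbers, let $b_\ga:=v_{\ga,s_\ga(a)}$. Then $h(a,b_\ga)=\log\ga$, so $b_1\prec b_\ga\prec b_2$. By Lemma \ref{lem:basic}(iii), $b_\ga\in\Sigma_{a,b_2}$. Group the sequences $b_\ga$ according to their first $k$ digits. This covers an interval of entropy values by $\#B_k(\Sigma_{a,b_2})$ sets of diameter at most $Ce^{-k\theta}$. Letting $k\to\f$ gives $\theta\le h(a,b_2)$. Shrinking the cylinders shows that the local exponent is at most $h(P_0)$.

If $P_0$ is a critical corner, Lemma \ref{lem:sharp} provides pairs $P\to P_0$ with
\[
\rho(P,P_0)\le e^{-N}\qquad\text{and}\qquad h(P)-h(P_0)\ge ce^{-Nh(P)/2}.
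\]
These pairs are admissible and have the same first digits as $P_0$, so they lie in $\Omega^2$. Hence the exponent is at most $h(P_0)/2$.
\end{proof}

\section{The critical corners}\label{sec:critical}

\begin{proof}[Proof of Theorem \ref{thm:critical}(i)]
Let $\B_{\beta,t}$ be critical. After a reflection we may assume $m\le n$. Take $U'$ and $V'$ from the proof of Lemma \ref{lem:horseshoe}, and put
\[
x:=U'V'^\f,\qquad y:=V'U'^\f.
\]
Since $\beta^{-m}+\beta^{-n}=1$, we have $f_{U'}(z_1)=f_{V'}(z_0)$, that is, $\pi(x)=\pi(y)$. The values of $x$ are right endpoints of subintervals of $(t,t+1)$, so they lie in $(t,t+1]$. Similarly, the values of $y$ lie in $[t,t+1)$.

Let $k$ be the first place where $U'^\f$ and $V'^\f$ differ. Then $x$ first differs from $U'^\f$ at place $m+k$, and $y$ first differs from $V'^\f$ at place $n+k$. So $x$ and $y$ first differ at place $k$. By \eqref{eq:diff}, $y_k-x_k=\pi(\si^kx)-\pi(\si^ky)\in(-1,1]$. Hence $y_k=x_k+1$, $\si^kx=v$ and $\si^ky=u$.

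Write $\si^k(U'^\f)=L^\f$ and $\si^k(V'^\f)=W^\f$, with $|L|=m$ and $|W|=n$. The preceding facts say that
\[
v=L^+W^\f,\qquad u=W^-L^\f.
\]
As $u$ has period $m\le n$, we can write $W^-=RL$. Then $u=RL^\f$ and $v=(L^+R)^\f$.

By Lemma \ref{lem:basic}(iii), $U$ is Lyndon and each of its cyclic permutations is at most $L^+$. None equals $L^+$, since the digit sums differ. So $L$ is the largest cyclic permutation of $U$.

Suppose that $h(U^\f,L^\f)=\log\ga>0$. Then $\ga\le\beta$, and the admissible pair $(U^\f,L^\f)$ lies in some box $\B_{\ga,t'}$. By Lemma \ref{lem:admissible}, the periodic sequence $U^\f\in X_{\ga,t'}$ takes both values $t'$ and $t'+1$. By \eqref{eq:graph} and its counterpart over $t'+1$, the sequences $u_{\ga,t'}$ and $v_{\ga,t'}$ are periodic, with minimal periods $m',n'<m$. Lemma \ref{lem:horseshoe} now gives
\[
1=\beta^{-m}+\beta^{-n}<\ga^{-m'}+\ga^{-n'}\le1,
\]
which is absurd. So $h(U^\f,L^\f)=0$, and the critical corner has the stated form.

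\medskip
Conversely, let $U$, $L$ and $R$ be as in the theorem. Put $m:=|U|$, $n:=m+|R|$, $a:=U^\f$ and $b:=(L^+R)^\f$. Clearly $a\lle\si^ja\lle L^\f\prec b$ for all $j$.

Since $RL=a_1\dots a_n$, each shift of $b$ begins with $a_{n-\ell+1}\dots a_n^+$ for some $1\le\ell\le n$. It is therefore strictly larger than $a$. To compare it with $b$, we distinguish three cases. If $\ell=m$, the shift is $b$ itself. If $\ell>m$, it begins with a cyclic permutation of $U$, which is at most $L$. If $\ell<m$, it begins with
\[
L_{m-\ell+1}\dots L_m^+\,a_1\dots a_{m-\ell}.
\]
The word $L$ is strictly larger than its other cyclic permutations, so no proper suffix of $L$ is a prefix of $L$. Thus $L_{m-\ell+1}\dots L_m^+\lle L_1\dots L_\ell$. Also $a_1\dots a_{m-\ell}\lle L_{\ell+1}\dots L_m$, because $a$ is the least of its shifts. So the displayed word is again at most $L$. It follows that $(a,b)$ is admissible and that $b$ has minimal period $n$.

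Let $e:=(RL^+)^\f$ and $E(\ga):=\Delta_{e,L^\f}(\ga)$. From $b=L^+e$, $e=RL^+e$ and $a=RL\,L^\f$ we get
\[
\pi_\ga(b)-\pi_\ga(L^\f)=\ga^{-m}E(\ga),\qquad\pi_\ga(e)-\pi_\ga(a)=\ga^{-n}E(\ga).
\]
Therefore
\[
\Delta_{a,L^\f}(\ga)=(1-\ga^{-n})E(\ga),\qquad\Delta_{a,b}(\ga)=(1-\ga^{-m}-\ga^{-n})E(\ga).
\]
Since $h(a,L^\f)=0$, Lemma \ref{lem:admissible} shows that $E>0$ on $(1,\f)$. The same lemma then gives $h(a,b)=\log\beta$, where $\beta^{-m}+\beta^{-n}=1$.

Let $(a,b)\in\B_{\beta,t}$, so that $a$ and $b$ lie over $t$ and $t+1$. Every value of $a$ is at most $\pi_\beta(L^\f)$, which is less than $t+1$ because $\Delta_{a,L^\f}(\beta)>0$. Hence $a=u_{\beta,t}$. Every shift of $b$ exceeds $a$, so no value of $b$ equals $t$. Hence $b=v_{\beta,t}$. The box is thus critical, and its corner is the pair in the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical}(ii)]
Let $(a,b)\in\B_{\beta,t}$. Hofbauer's measure on $X^\circ$ is an ergodic measure of maximal entropy for $\Sigma_{a,b}$. By Proposition \ref{prop:constant}, any other one is carried by $Y$, and the box must then be critical.

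In that case the irreducible sofic shift $Y$ has a unique measure of maximal entropy, which has full support \cite{W}. This measure is carried by $\Sigma_{a,b}$ exactly when $Y\subset\Sigma_{a,b}$. Since $\hat u,\hat v\in Y\subset X$, this happens exactly when $(a,b)=(\hat u,\hat v)$. The two measures are distinct, because $\hat u\in Y\setminus X^\circ$.
\end{proof}

\section{Unique expansions and holes at zero}\label{sec:applications}

Note that $u_{q,0}=0^\f$ and $v_{q,0}=\alpha(q)$. Hence $\Sigma_{0^\f,\alpha(q)}$ has entropy $\log q$, and $\pi_q$ is nondecreasing on it, with values in $[0,1]$. The following lemma converts symbolic estimates into estimates for real parameters.

\begin{lemma}\label{lem:compare}
Let $x\prec y$ in $\Omega$ first differ at place $N$, and put
\[
G(z):=y_N-x_N+\pi_z(\si^Ny)-\pi_z(\si^Nx).
\]
Suppose that $1<\ga_0\le\ga\le q$ and $G(q)\ge c(q-\ga)$. Then
\[
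\pi_\ga(y)-\pi_\ga(x)\le C\big(\pi_q(y)-\pi_q(x)\big)^{\log\ga/\log q},
\]
where $C$ depends only on $M$, $\ga_0$ and $c$.
\end{lemma}

\begin{proof}
The function $G$ is bounded and Lipschitz on $[\ga_0,\f)$, uniformly in $x$ and $y$. With $d:=\log\ga/\log q\le1$, this gives $G(\ga)\le CG(q)\le CG(q)^d$. Multiply by $\ga^{-N}=q^{-Nd}$ and use \eqref{eq:diff}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:univoque}]
For $\ga\in(1,M+1]$, put $t_\ga:=\frac12\big(M/(\ga-1)-1\big)\ge0$ and $v_\ga:=v_{\ga,t_\ga}$. The box $\B_{\ga,t_\ga}$ is the only one of entropy $\log\ga$ that is invariant under reflection. So by Theorem \ref{thm:plateaus}, $H(q)=\log\ga$ if and only if $\alpha(q)\in[v_\ga,\hat v_\ga]$. The sequence $v_\ga$ lies in $\Omega$, is the largest of its shifts, and has positive values. Hence $v_\ga=\alpha(q_\ga)$ for some base $q_\ga$.

A symmetric critical box has $m=n$. In Theorem \ref{thm:critical}(i) the word $R$ is then empty, so $U=L$ is a single digit $k$. Symmetry forces $M=2k+1$, and the corner has $\hat v=(k+2)k^\f$. This sequence lies in $\Omega$ exactly when $k\ge1$, and it is then $\alpha(q_*)$. With Theorem \ref{thm:critical}(ii), this proves the statement about measures.

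\medskip
\emph{Lower bound for the exponent.} Fix $q_0>q_{KL}$, and let $\kappa:=\kappa(\overline{\alpha(q_0)},\alpha(q_0))$. Let $\beta<\ga$ be such that $p:=q_\beta$ and $q:=q_\ga$ are close to $q_0$. Put $x:=v_\beta$ and $y:=v_\ga$.

Both sequences are close to $\alpha(q_0)$. Indeed, any limit point $z$ satisfies $\pi_{q_0}(z)=1$ and $\overline z\lle\si^kz\lle z$ for all $k$. It therefore does not end in $0^\f$, and so equals $\alpha(q_0)$. By Proposition \ref{prop:growth} and Lemma \ref{lem:admissible},
\[
c(\ga-\beta)^\kappa\le\Delta_{\overline x,x}(\ga)-\Delta_{\overline y,y}(\ga)=2\big(\pi_\ga(y)-\pi_\ga(x)\big).
\]

We check the hypothesis of Lemma \ref{lem:compare}. All shifts of $x$ and $y$ lie in $\Sigma_{\overline y,y}\subset\Sigma_{0^\f,\alpha(q)}$. Hence $\ga\le q$, and
\[
G(q)\ge1+\pi_q(\overline y)-\pi_q(y)=D_q(\overline y,y)=\frac M{q-1}-1.
\]
If $q_0<M+1$, this is bounded away from zero. If $q_0=M+1$, it is at least $c(q-\ga)$ by Proposition \ref{prop:growth} at $(0^\f,M^\f)$, which is not a critical corner. So the lemma applies in both cases. Moreover,
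\begin{equation}\label{eq:bases}
c(q-p)\le\pi_p(x)-\pi_q(x)=\pi_q(y)-\pi_q(x)\le C(q-p).
\end{equation}
We conclude that
\[
\big(H(q)-H(p)\big)^\kappa\le C(q-p)^{H(q)/\log q}.
\]
For arbitrary $p<q$ near $q_0$ with $H(p)<H(q)$, apply this to the bases $q_\beta,q_\ga\in(p,q)$, and let $\log\beta\searrow H(p)$ and $\log\ga\nearrow H(q)$. It follows that the exponent at $q_0$ is at least $\dim_H\cU_{q_0}/\kappa$.

\medskip
\emph{Upper bound for the exponent.} Suppose $H$ is $\theta$-H\"older and not constant on $[q_1,q_2]$. The bases $q_\ga\in[q_1,q_2]$ realize an interval of values of $H$, and the corresponding $v_\ga$ lie in $\Sigma_{\overline{\alpha(q_2)},\alpha(q_2)}$. By \eqref{eq:bases}, two such bases differ by at most $Cq_1^{-k}$ if their sequences agree in $k$ places. The covering argument from the proof of Theorem \ref{thm:holder} gives $\theta\le H(q_2)/\log q_1$. So the exponent is at most the dimension at every point where $H$ is not locally constant, including $q_{KL}$.

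At $q_*$, apply Lemma \ref{lem:sharp} with $t'=(r+s)/2=t_\ga$. As $\ga\searrow2$, it gives $H(q_\ga)-H(q_*)\ge c\ga^{-N/2}$ and $q_\ga-q_*\le Cq_*^{-N}$. So the exponent there is at most $\log2/(2\log q_*)=\frac12\dim_H\cU_{q_*}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hole}]
By Parry's theorem \cite{Pa60}, $\g$ is an increasing bijection from $[0,1)$ onto the set of sequences in $\Omega$ whose shifts are all $\prec b$. For $\ga\in(1,q]$, let $u_\ga$ and $v_\ga$ now denote the sequences of the box $\B_{\ga,r_\ga(b)}$. Then $h(a,b)=\log\ga$ if and only if $a\in[\hat u_\ga,u_\ga]$.

Since $h(0^\f,b)\ge\log\ga$, we have $u_\ga\lge0^\f$. Also $u_\ga\lle\si^ku_\ga\prec v_\ga\lle b$. Hence $u_\ga=\g(\tau_\ga)$ for some $\tau_\ga$. In particular, the monotone function $\eta_q$ takes every value in $(0,1]$, so it is continuous.

\medskip
(i) Suppose $h(w^\f,b)=\log\ga>0$, and omit the subscript $\ga$. We claim that $v\lle b_w$. This is clear if $b_w=b$. Otherwise let $k$ be as in the definition of $b_w$. If $v$ began with $b_1\dots b_k$, we would have $\si^kv\lle\si^kb\lle w^\f\lle u$, contradicting Lemma \ref{lem:basic}(iii). So $v_1\dots v_k\lle b_1\dots b_k^-$. As $v$ is the largest of its shifts, the claim follows.

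The sequence $w^\f$ lies in $X_{\ga,r_\ga(b)}$, over the left endpoint. Hence so does $w^-v$, and
\[
\hat u\lle w^-v\lle w^-b_w\prec w^\f\lle u.
\]
Thus $\eta_q$ is constant on $I_w$. This interval is nondegenerate, since it contains $\pi_q(w0^\f)$ and $\pi_q(w^\f)$.

Conversely, consider a plateau of entropy $\log\ga$. Then $u=w^\f$ for a Lyndon word $w\ne0$, and the plateau corresponds to $[w^-v,w^\f]$. It remains to show that $v=b_w$. If $b=v$, then all shifts of $b$ exceed $u$, so $b_w=b$. Otherwise $v=V^\f\prec b\lle V^+u$. Since $b$ is the largest of its shifts, it begins with $V^+$. Then $\si^{|V|}b\lle u$, whereas $\si^jb\succ\si^jv\succ u$ for $j<|V|$. So $b_w=V^\f$. Every plateau is therefore some $I_w$, which proves (i).

\medskip
(ii) Fix $\tau_0$ with $\eta_q(\tau_0)>0$, and let $\kappa:=\kappa(\g(\tau_0),b)$. Consider the compact set of limit points $z$ of $u_\beta$ as $\tau_\beta\to\tau_0$. Each satisfies $\pi_q(z)=\tau_0$ and $h(z,b)=\eta_q(\tau_0)\log q$. If $(z,b)$ is a critical corner $(\hat u,\hat v)$, then all shifts of $z$ are $\lle v\prec b$, so $z=\g(\tau_0)$. Hence $\kappa(z,b)\le\kappa$ for every such $z$.

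Let $\beta<\ga$ with $\tau_\beta$ and $\tau_\ga$ close to $\tau_0$, and put $x:=u_\ga\prec y:=u_\beta$. Apply Proposition \ref{prop:growth} at the limit points, and Lemma \ref{lem:admissible} to $(u_\beta,v_\beta)$. This gives
\[
c(\ga-\beta)^\kappa\le s_\ga(y)-r_\ga(b)=\pi_\ga(y)-\pi_\ga(x).
\]
In Lemma \ref{lem:compare} we have
\[
G(q)\ge\pi_q(\si^Ny)\ge\pi_q(x)=\tau_\ga=D_q(x,b).
\]
This is bounded away from zero if $\tau_0>0$. If $\tau_0=0$, it is at least $c(q-\ga)$ by Proposition \ref{prop:growth} at $(0^\f,b)$, which is not a critical corner. Hence
\[
(\ga-\beta)^\kappa\le C(\tau_\beta-\tau_\ga)^{\log\ga/\log q}.
\]
Passing to arbitrary nearby points as in the previous proof, we see that the exponent at $\tau_0$ is at least $\eta_q(\tau_0)/\kappa$.

For the reverse inequality, suppose $\eta_q$ is $\theta$-H\"older and not constant on $[\tau_1,\tau_2]$. The sequences $u_\ga$ with $\tau_\ga$ in this interval lie in $\Sigma_{\g(\tau_1),b}$. If two of them agree in $k$ places, the corresponding points differ by at most $Cq^{-k}$. The covering argument gives $\theta\le\eta_q(\tau_1)$. If $(\g(\tau_0),b)$ is a critical corner, Lemma \ref{lem:sharp} with $t'=r$ gives $|\tau_\ga-\tau_0|\le Cq^{-N}$ and $\eta_q(\tau_\ga)-\eta_q(\tau_0)\ge c\ga^{-N/2}$. So the exponent is then at most $\eta_q(\tau_0)/2$.

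Finally, there are only countably many critical corners. If $(\hat u,b)$ is one of them, then $u$ is the least shift of $b$, and the box is the one containing $(u,b)$. So $b$ determines $\hat u$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB14} R. Alcaraz Barrera, Topological and ergodic properties of symmetric subshifts, arXiv:1306.2054.

\bibitem{AB15} R. Alcaraz Barrera, Intrinsic ergodicity of open dynamical systems for the doubling map, arXiv:1509.00255.

\bibitem{ABK} R. Alcaraz Barrera, S. Baker and D. Kong, Entropy, topological transitivity, and dimensional properties of unique $q$-expansions, \emph{Trans. Amer. Math. Soc.} {\bf371} (2019), 3209--3258.

\bibitem{A} P. C. Allaart, An algebraic approach to entropy plateaus in non-integer base expansions, arXiv:1812.09446.

\bibitem{AK19} P. Allaart and D. Kong, On the continuity of the Hausdorff dimension of the univoque set, arXiv:1804.02879.

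\bibitem{AK23} P. Allaart and D. Kong, Entropy plateaus, transitivity and bifurcation sets for the $\beta$-transformation with a hole at $0$, arXiv:2304.06892.

\bibitem{BR} O. F. Bandtlow and H. H. Rugh, Entropy continuity for interval maps with holes, arXiv:1510.06043.

\bibitem{BSV} M. Barnsley, W. Steiner and A. Vince, Critical itineraries of maps with constant slope and one discontinuity, \emph{Math. Proc. Cambridge Philos. Soc.} {\bf157} (2014), 547--565.

\bibitem{CT} C. Carminati and G. Tiozzo, The local H\"older exponent for the dimension of invariant subsets of the circle, arXiv:1410.5761.

\bibitem{EJK} P. Erd\H os, I. Jo\'o and V. Komornik, Characterization of the unique expansions $1=\sum q^{-n_i}$ and related problems, \emph{Bull. Soc. Math. France} {\bf118} (1990), 377--390.

\bibitem{FP} B. Faller and C.-E. Pfister, Computation of topological entropy via $\varphi$-expansion, an inverse problem for the dynamical systems $\beta x+\alpha\bmod1$, arXiv:0806.0914.

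\bibitem{GH} P. Glendinning and T. Hall, Zeros of the kneading invariant and topological entropy for Lorenz maps, \emph{Nonlinearity} {\bf9} (1996), 999--1014.

\bibitem{Ha} S. Halfin, Explicit construction of invariant measures for a class of continuous state Markov processes, \emph{Ann. Probab.} {\bf3} (1975), 859--864.

\bibitem{Ho} F. Hofbauer, Maximal measures for simple piecewise monotonic transformations, \emph{Z. Wahrsch. Verw. Gebiete} {\bf52} (1980), 289--300.

\bibitem{KKLL} C. Kalle, D. Kong, N. Langeveld and W. Li, The $\beta$-transformation with a hole at $0$, \emph{Ergodic Theory Dynam. Systems} {\bf40} (2020), 2482--2514.

\bibitem{Ke} J. Kewarth, The local H\"older exponent of core entropy, arXiv:2611.36712.

\bibitem{KKL} V. Komornik, D. Kong and W. Li, Hausdorff dimension of univoque sets and devil's staircase, \emph{Adv. Math.} {\bf305} (2017), 165--196.

\bibitem{KLX} R. Kuang, B. Li and Y. Xiao, The Hausdorff dimension of the survivor set for beta-transformations, arXiv:2604.23737.

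\bibitem{LM} R. Labarca and C. G. Moreira, Essential dynamics for Lorenz maps on the real line and the lexicographical world, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf23} (2006), 683--694.

\bibitem{LSZ} J. Lu, W. Steiner and Y. Zou, Hausdorff dimension of double base expansions and binary shifts with a hole, arXiv:2509.04227.

\bibitem{Pa60} W. Parry, On the $\beta$-expansions of real numbers, \emph{Acta Math. Acad. Sci. Hungar.} {\bf11} (1960), 401--416.

\bibitem{Pa64} W. Parry, Representations for real numbers, \emph{Acta Math. Acad. Sci. Hungar.} {\bf15} (1964), 95--105.

\bibitem{SL} Y. Sun and B. Li, Two bifurcation sets of expansive Lorenz maps with a hole at the critical point, arXiv:2404.04008.

\bibitem{T} G. Tiozzo, The local H\"older exponent for the entropy of real unimodal maps, arXiv:1707.01575.

\bibitem{W} B. Weiss, Subshifts of finite type and sofic systems, \emph{Monatsh. Math.} {\bf77} (1973), 462--474.

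\end{thebibliography}

\end{document}
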